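\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\DDT}{{\rm DDT}}
\newcommand{\BCT}{{\rm BCT}}

\begin{document}

\title{On $4$-uniform BCT in dimensions divisible by four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
No permutation of $\F_2^n$ with boomerang uniformity four is known when $4\mid n$. We give an obstruction which applies to polynomial maps of any fixed degree in any fixed number $d$ of variables. For large even $q$, if such a map has coefficients in $\fq$ and permutes $\F_{q^2}^d$ with boomerang uniformity four, then it is an APN permutation of $\fq^d$. It never permutes $\F_{q^4}^d$ with boomerang uniformity four. The main tool is a gap theorem: a polynomial map of small differential uniformity is either APN or far from APN. For quadratic permutations of $\F_{2^n}$ with coefficients in $\F_{2^{n/2}}$ we show, with no condition on the degree or on the size of the field, that boomerang uniformity four forces $n\equiv 2\pmod 4$.
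}
\end{quote}

\section{Introduction}\label{sec1}

\subsection{Background}

The resistance of a block cipher to differential attacks \cite{BS} and to boomerang attacks \cite{Wag} depends on two tables attached to its S-boxes. For $F:\F_2^n\to\F_2^n$ the Difference Distribution Table has entries
$$\DDT_F(a,b)=\#\{x: F(x)+F(x+a)=b\}.$$
The largest entry with $a\neq0$ is the differential uniformity $\delta(F)$, and $F$ is almost perfect nonlinear (APN) when $\delta(F)=2$. For a permutation $F$, the Boomerang Connectivity Table of Cid, Huang, Peyrin, Sasaki and Song \cite{CHP} can be written, following \cite{LQSL}, as
\begin{equation}\label{1:bct}
\BCT_F(a,b)=\#\{(x,y): F(x)+F(y)=F(x+a)+F(y+a)=b\}.
\end{equation}
The largest entry with $a,b\ne0$ is the boomerang uniformity $\beta(F)$ \cite{BC}. One has $\beta(F)\ge\delta(F)$, and $\beta(F)=2$ exactly for APN permutations.

In even dimension, APN permutations are known only for $n=6$ \cite{BDMW}. Whether they exist for some even $n\ge8$ is the Big APN Problem. The search has therefore turned to permutations with $\beta(F)=4$. Boura and Canteaut \cite{BC} found them among the inverse and the Gold functions. Li, Xiong and Zeng \cite{LXZ} found a large class of quadrinomials with this property, including the closed butterflies of \cite{LLHQ}. Permutations of that shape were later classified \cite{DZ,Gol}, and those with $\beta(F)=4$ turned out to be equivalent to Gold functions. A criterion of Mesnager, Tang and Xiong \cite{MTX} gives further examples: the binomials of \cite{BTT} and the differentially $4$-uniform permutations in the trivariate family of \cite{GK}.

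All of these examples have $n\equiv2\pmod 4$. When $4\mid n$, which includes the byte-sized case, no permutation with $\beta(F)\le4$ is known. It is shown in \cite{BC} that none exists for $n=4$ and that the inverse function has $\beta=6$ whenever $4\mid n$. Some modifications of the inverse are treated in \cite{JKK,LQSL}. By restriction to a subfield, the result for $n=4$ excludes polynomials in one variable with coefficients in $\F_{16}$, but this argument does not reach larger coefficient fields or several variables.

For APN permutations there is a general obstruction, due to Hou \cite{Hou}: an APN permutation of $\F_{q^2}$ cannot have all its coefficients in $\fq$. The purpose of this paper is to prove a counterpart for $4$-uniform BCT.

\subsection{Statement of the main results}

Throughout, $q$ is a power of $2$, and $\Fr_q$ raises every coordinate of a vector to the $q$-th power. We say that a function $F:\F_{q^r}^d\to\F_{q^r}^d$ \emph{has a formula of degree $D$ over $\fq$} if $F$ commutes with $\Fr_q$ and there are polynomials $f_0\ne0,f_1,\dots,f_{2d}$ in $d$ variables over $\fq$, of degree at most $D$, with the following property. Put $U=\{f_0\ne0\}\subseteq\A^d$ and
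$$P=(P_1,P_2),\qquad P_1=\left(\frac{f_1}{f_0},\dots,\frac{f_d}{f_0}\right),\qquad P_2=\left(\frac{f_{d+1}}{f_0},\dots,\frac{f_{2d}}{f_0}\right).$$
Then $P_1$ is injective on $U(\F_{q^r})$ and
\begin{equation}\label{1:formula}
F(P_1(v))=P_2(v)\qquad\forall\,v\in U(\F_{q^r}).
\end{equation}
The points of $\F_{q^r}^d$ outside $P_1(U(\F_{q^r}))$ are called \emph{exceptional}.

Polynomial maps, compositional inverses of polynomial permutations, and open butterflies \cite{PUB} have formulas without exceptional points. The inverse function has a formula with one exceptional point. Our main result is the following.

\begin{thm}\label{1:main}
For all $d,D\ge1$ there are constants $C$ and $j$ with the following property. Let $F$ be a permutation of $\F_{q^r}^d$ which has a formula of degree $D$ over $\fq$ with $s$ exceptional points. Suppose that $q^r\ge C$ and $\beta(F)\le4$.
\begin{enumerate}
\item[(1)] If $s=0$ and $r$ is even, then $F$ restricts to an APN permutation of $\F_{q^{r/2}}^d$;
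\item[(2)] If $s\le1$, then $r$ is not divisible by $4$;
\item[(3)] If $s\le D$, then $r$ is not divisible by $2^j$.
\end{enumerate}
\end{thm}

For functions of algebraic degree at most two, which we call quadratic, neither a degree bound nor a large field is needed, and the conclusion is stronger.

\begin{thm}\label{1:quad}
Let $n=2m$ and let $F$ be a quadratic permutation of $\F_2^n$ with $\delta(F)\le4$. Suppose that $F\circ A=A'\circ F$ for linear maps $A,A'$ of order two. Then $m$ is odd, the fixed spaces of $A$ and $A'$ have dimension $m$, and $F$ restricts to an APN bijection between them. In particular, if $4\mid n$, then no quadratic permutation polynomial of $\F_{2^n}$ with coefficients in $\F_{2^{n/2}}$ has $4$-uniform BCT.
\end{thm}

A \emph{flat} of $F$ (a vanishing flat in \cite{LMP}) is a set of four distinct points with
$$x_1+x_2+x_3+x_4=0,\qquad F(x_1)+F(x_2)+F(x_3)+F(x_4)=0.$$
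Thus $F$ is APN if and only if it has no flat. A flat is \emph{regular} if it contains no exceptional point. Theorem \ref{1:main} rests on the following gap theorem, in which $F$ need not be a permutation.

\begin{thm}\label{1:gap}
For all $d,D\ge1$ there is a constant $C$ with the following property. If $F:\fq^d\to\fq^d$ has a formula of degree $D$ over $\fq$ and $\delta(F)\le q/C$, then the number of regular flats of $F$ is either zero or at least
$$\left(1-Cq^{-1/2}\right)\frac{q^{2d}}{24}.$$
\end{thm}

\begin{remark}
Part (1) of Theorem \ref{1:main} connects the two open problems above. A permutation as in (1), in a dimension $n$ divisible by $4$, would solve the Big APN Problem in dimension $n/2$.
\end{remark}

\begin{remark}
The number $4$ in Part (2) cannot be replaced by $2$. If $q$ is an odd power of $2$, then $x^5$ permutes $\F_{q^2}$ with $\beta=4$. It is an APN permutation of $\fq$, as Part (1) predicts.
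\end{remark}

\begin{remark}
Theorem \ref{1:quad} applies to every map $(x,y)\mapsto(R(x,y),R(y,x))$ with $R$ quadratic, since one may take $A=A'$ to be the exchange of the two branches. So no quadratic closed butterfly with branches of even dimension is a permutation with $4$-uniform BCT.
\end{remark}

\begin{remark}
It is classical that an absolutely irreducible component of the variety of flats produces many flats \cite{AMR,JMW}. Theorem \ref{1:gap} is a converse. When there is no such component, the Lang--Weil estimate only shows that there are few flats, and we show that there is no regular flat at all. Regularity matters: in even dimension $n$ the inverse function has only $(2^n-1)/3$ flats, all through its exceptional point.
\end{remark}

\begin{remark}
We do not settle whether permutations with $\beta(F)=4$ exist when $4\mid n$. Our proofs use the coefficient field (or the involution) in an essential way, and Theorem \ref{1:main} says nothing about small fields such as $\F_{2^8}$.
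\end{remark}

The paper is organized as follows. Section \ref{sec2} collects tools from algebraic geometry and group theory. Section \ref{sec3} proves an inequality for the flats of a permutation with $\beta(F)\le4$. Section \ref{sec4} studies the equation defining the flats and proves Theorem \ref{1:gap}. Section \ref{sec5} proves Theorems \ref{1:main} and \ref{1:quad}.

\section{Preliminaries}\label{sec2}

A subset of an affine space over $\overline{\F}_2$ has \emph{complexity at most $c$} if the space has dimension at most $c$ and the subset is the difference of two closed sets, each defined by at most $c$ polynomials of degree at most $c$. For such a set $Y$, let $\cS(Y)$ be the smallest collection which contains the irreducible components of $Y$ and the irreducible components of the intersection of any two of its members.

\begin{lem}\label{2:LW}
Let $Y$ have complexity at most $c$. Let $\Phi$ be $\Fr_q$ composed with a permutation of the coordinates, and suppose $\Phi(Y)=Y$.
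\begin{enumerate}
\item[(1)] The size of $\cS(Y)$ and the degrees of its members are bounded in terms of $c$.
\item[(2)] $\Phi$ permutes $\cS(Y)$, and every $\Phi$-stable irreducible closed subset of $Y$ lies in a $\Phi$-stable member of $\cS(Y)$.
\item[(3)] If all $\Phi$-stable members of $\cS(Y)$ have dimension at most $e$, and $\nu\ge0$ of them have dimension $e$, then $\Phi$ has $\nu q^e+O_c(q^{e-1/2})$ fixed points in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Build $\cS(Y)$ in rounds. A member added in one round is strictly contained in a member added in the previous round, so there are at most $c+1$ rounds, and (1) follows from B\'ezout's inequality. Every irreducible closed subset of $Y$ lies in a unique smallest member of $\cS(Y)$, which gives (2). In particular every fixed point lies in a stable member. By Hilbert's Theorem 90, a linear change of coordinates turns $\Phi$ into $\Fr_q$. Now apply the Lang--Weil estimate \cite{LW} to the stable members, and note that distinct members of dimension $e$ meet in smaller dimension.
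\end{proof}

Call a field $E\supseteq\fq$ \emph{regular} if $\fq$ is algebraically closed in $E$. The Zariski closure over $\fq$ of a point with coordinates in a regular field is absolutely irreducible.

\begin{lem}[{\cite[Chapter V, \S2]{Bou}}]\label{2:decomp}
Let $S$ be a normal integral variety over $\fq$ with function field $M$. Let $L/M$ be a finite normal extension, not necessarily separable, and let $S_L$ be the normalization of $S$ in $L$. Then ${\rm Aut}(L/M)$ is transitive on the points $w$ of $S_L$ above any scheme point $z$ of $S$. The extension of residue fields $\kappa(w)/\kappa(z)$ is normal, and the stabilizer of $w$ maps onto ${\rm Aut}(\kappa(w)/\kappa(z))$.
\end{lem}

The next lemma is the orbit count familiar from the theory of exceptional covers (see \cite{GTZ}).

\begin{lem}\label{2:orbit}
Let a finite group act on a set. Let $H$ be a subgroup, and let $h$ be an element which normalizes $H$ and fixes a point $x$. If no element of $hH$ fixes two points of the orbit $Hx$, then every element of $hH$ fixes one point of $Hx$.
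\end{lem}

\begin{proof}
The element $h$ preserves $Hx$. Hence each point of $Hx$ is fixed by exactly $|H|/|Hx|$ elements of $hH$, and the average number of fixed points in $Hx$ is one.
\end{proof}

\section{Some inequalities}\label{sec3}

A \emph{pair} is a set $\{x,y\}$ of two distinct points, and its \emph{cell} is $(x+y,F(x)+F(y))$. Two distinct pairs have the same cell exactly when they are complementary halves of a flat. Hence $\delta(F)\le4$ if and only if every pair lies in at most one flat.

Let $F$ be a permutation. The six pairs in a flat have three cells $(a_i,b_i)$, $i=1,2,3$. The $a_i$ are distinct and nonzero, and so are the $b_i$. We call the six elements $(a_i,b_k)$ with $i\ne k$ the \emph{mixed cells} of the flat.

\begin{lem}\label{3:mixed}
For $a,b\ne0$ we have
$$\BCT_F(a,b)=\DDT_F(a,b)+4\cdot\#\{\text{flats having $(a,b)$ as a mixed cell}\}.$$
Hence if $\beta(F)\le4$, then a mixed cell of a flat is neither the cell of a pair nor a mixed cell of another flat.
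\end{lem}

\begin{proof}
The solutions in \eqref{1:bct} with $y=x+a$ contribute $\DDT_F(a,b)$. For any other solution, $\{x,y,x+a,y+a\}$ is a flat with $a=a_i$, $x+y=a_k$ and $b=b_k$ for some $i\ne k$. Conversely, such a flat gives one solution for each of the four choices of $x$.
\end{proof}

Now let $K'/K$ be a quadratic extension of finite fields of characteristic two, with conjugation $x\mapsto\overline x$, and put $Q=|K|^d$. Points and cells with coordinates in $K$ are called \emph{real}. Let $F$ be a permutation of $K'^d$ which commutes with conjugation. Among the flats which are stable under conjugation, let
\begin{itemize}
\item $I$ be the number with four real points;
\item $T$ be the number with exactly two real points;
\item $J$ be the number with no real point.
\end{itemize}

\begin{lem}\label{3:count}
If $\beta(F)\le4$, then
\begin{equation}\label{3:ineq}
Q-1+3I+5J\ \le\ T\ \le\ \frac{Q(Q-1)}2.
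\end{equation}
\end{lem}

\begin{proof}
The upper bound holds because each pair of real points lies in at most one flat.

The pairs stable under conjugation are the pairs of real points and the pairs $\{x,\overline x\}$. There are $Q(Q-1)/2$ of each kind. Their cells lie in the set $\mathcal C=(K^d\setminus\{0\})^2$, and each cell belongs to at most two pairs. Two stable pairs with the same cell form a stable flat. A flat counted by $I$ splits into two stable pairs in three ways, and a flat counted by $T$ or $J$ does so in one way. So the stable pairs occupy exactly
$$Q(Q-1)-3I-T-J$$
elements of $\mathcal C$.

If a flat is counted by $I$ or $J$, then conjugation preserves each of its three partitions into two pairs. Its cells are therefore real, and its mixed cells lie in $\mathcal C$. By Lemma \ref{3:mixed} this gives $6(I+J)$ further elements of $\mathcal C$. Thus
$$Q(Q-1)-3I-T-J+6(I+J)\le(Q-1)^2,$$
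which is the lower bound.
\end{proof}

\begin{remark}
Since $T\ge Q-1>0$, the permutation $F$ is not APN. This is Hou's theorem \cite{Hou}. The count of stable pairs is also used for APN functions by K\"olsch \cite{Kol}. The terms $3I+5J$ are what the BCT adds.
\end{remark}

\section{Solving $P(v_1)+P(v_2)=P(v_3)+P(v_4)$}\label{sec4}

\subsection{There are no isolated solutions}

We first prove a geometric statement in which the size of $q$ plays no role. It is modelled on the fact that exceptional covers are bijective on rational points \cite{GTZ}. Here, however, the map need not be finite or exceptional, so the hypothesis can only be used locally. We pass from one point to another along a chain of rational curves, as is done in the specialization of $R$-equivalence (compare \cite{Kollar}).

\begin{lem}\label{4:rigid}
Let $X\subseteq\A^e$ be an open subvariety over $\fq$. Let $\iota$ be a linear involution over $\fq$ which preserves $X$ and has no fixed point on $X$. Let $\varphi:X\to\A^e$ be a dominant morphism over $\fq$ with $\varphi\circ\iota=\varphi$, and let $p,p'\in X(\fq)$ satisfy $\varphi(p)=\varphi(p')=c$. Assume that
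\begin{enumerate}
\item[(a)] $\varphi^{-1}(c)$ contains no absolutely irreducible $\fq$-subvariety of positive dimension;
\item[(b)] there is a proper closed subset $\Delta\subset\A^e$ such that, for every regular field $E$ and all $x,x'\in X(E)$ with $\varphi(x)=\varphi(x')\notin\Delta$, we have $x'\in\{x,\iota x\}$.
\end{enumerate}
Then $p'\in\{p,\iota p\}$.
\end{lem}

\begin{proof}
Since $\varphi$ is generically finite, we may enlarge $\Delta$ so that it is defined over $\fq$ and so that, over $\A^e\setminus\Delta$, the map $\varphi$ is finite and flat and all its geometric fibres have the same number of points.

\medskip
\emph{Step 1: a surface.} For a large integer $\ell$ put
$$\gamma(t)=p+(t,t^\ell,\dots,t^{\ell^{e-1}}),\qquad \gamma'(u)=p'+(u,u^\ell,\dots,u^{\ell^{e-1}}).$$
A given nonzero polynomial does not vanish identically on these curves once $\ell$ exceeds its degree. As $\varphi$ is dominant, we may therefore assume that the generic points $\varphi(\gamma(t))$ and $\varphi(\gamma'(u))$ are not in $\Delta$. On an open neighbourhood $S_0$ of the origin in $\A^2$ define
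$$\psi(t,u)=\varphi(\gamma(t))+\varphi(\gamma'(u))-c.$$
Then $\psi(t,0)=\varphi(\gamma(t))$, $\psi(0,u)=\varphi(\gamma'(u))$ and $\psi(0,0)=c$.

Let $M=\fq(t,u)$. As a point of $\A^e(M)$, $\psi$ is not in $\Delta$. Let $\Omega\subset X(\overline M)$ be the finite set of solutions of $\varphi(x)=\psi$, and let $L$ be the field generated over $M$ by their coordinates. Then $L/M$ is finite and normal, and $\cG={\rm Aut}(L/M)$ acts on $\Omega$.

The fibre $\varphi^{-1}(\psi)$ is a finite subscheme of $\PP^e_M$, so it defines a rational map from $S_0$ to a Hilbert scheme of points of $\PP^e$, which is projective. A rational map from a smooth surface to a projective scheme becomes a morphism after finitely many blow-ups of closed points. Let $S\to S_0$ be such a sequence of blow-ups. Pulling back the universal family gives a closed subscheme $Z\subset S\times\PP^e$, finite over $S$, with generic fibre $\varphi^{-1}(\psi)$.

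Let $S_L$ be the normalization of $S$ in $L$. Each $x\in\Omega$ is a rational map from $S_L$ to $\PP^e$. The closure of its graph lies in $S_L\times_SZ$, so it is finite and birational over the normal surface $S_L$, hence isomorphic to $S_L$. Thus each $x\in\Omega$ is a morphism
$$x:S_L\longrightarrow\PP^e.$$

\medskip
\emph{Step 2: good points.} Let $w$ be a scheme point of $S_L$, and let $\kappa_0(w)$ be the algebraic closure of $\fq$ in $\kappa(w)$. A \emph{Frobenius element at $w$} is an element of $\cG$ which fixes $w$ and acts on $\kappa_0(w)$ as the $q$-th power. We say that $w$ is \emph{$p$-good} if some Frobenius element at $w$ fixes some $x\in\Omega$ with $x(w)=p$. This property is invariant under $\cG$. By Lemma \ref{2:decomp} it depends only on the image of $w$ in $S$, which we then also call $p$-good. We define $p'$-good points in the same way.

The algebraic closure of $\fq$ in $L$ lies in the local ring of $w$ and embeds in $\kappa_0(w)$. So the fixed field in $L$ of a Frobenius element is regular, and (b) gives:
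\begin{equation}\label{4:two}
\text{if a Frobenius element fixes $x,x'\in\Omega$, then $x'\in\{x,\iota x\}$.}
\end{equation}

We claim:
\begin{equation}\label{4:every}
\begin{array}{c}
\text{if $w$ is $p$-good, then \emph{every} Frobenius element at $w$}\\
\text{fixes some $x\in\Omega$ with $x(w)=p$.}
\end{array}
\end{equation}
Indeed, let $h$ and $x$ be as in the definition. Let $H$ be the group of elements of $\cG$ which fix $w$ and act trivially on $\kappa_0(w)$. It is normalized by $h$, and the Frobenius elements at $w$ form the coset $hH$. Since $p$ is rational, every $y\in Hx$ satisfies $y(w)=p$. Then $(\iota y)(w)=\iota p\ne p$, so $\iota y\notin Hx$. By \eqref{4:two} no element of $hH$ fixes two points of $Hx$, and Lemma \ref{2:orbit} proves \eqref{4:every}.

It follows that if some point $w$ is both $p$-good and $p'$-good, then a single Frobenius element fixes elements $x,x'\in\Omega$ with $x(w)=p$ and $x'(w)=p'$. By \eqref{4:two} we then have $p'\in\{p,\iota p\}$. It remains to find such a point.

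\medskip
\emph{Step 3: moving along a curve.} Let $\Gamma\subset S$ be a smooth integral curve and let $z\in\Gamma(\fq)$. Let $\eta\in S_L$ lie above the generic point of $\Gamma$. Choose a place of $\kappa(\eta)$ above $z$, and let $w$ be its centre on the closure of $\eta$.

By Lemma \ref{2:decomp} applied to $\Gamma$, there is an automorphism of $\kappa(\eta)/\fq(\Gamma)$ which fixes this place and acts on its residue field as the $q$-th power. By the same lemma applied to $S$, it is induced by some $h\in\cG$ fixing $\eta$. Then $h$ fixes $w$. Both $\kappa(w)$ and $\kappa_0(\eta)$ embed in the residue field of the place, so $h$ is a Frobenius element at both $\eta$ and $w$. We draw two conclusions.

(i) \emph{If $\eta$ is $p$-good, then so is $z$.} By \eqref{4:every}, $h$ fixes some $x$ with $x(\eta)=p$, and then $x(w)=p$.

(ii) \emph{If $z$ is $p$-good and $\Gamma$ lies above the origin of $S_0$, then $\eta$ is $p$-good.} By \eqref{4:every}, $h$ fixes some $x$ with $x(w)=p$. As $X$ is open in $\PP^e$, we have $x(\eta)\in X$, and $\varphi(x(\eta))=\psi(0,0)=c$. The coordinates of $x(\eta)$ lie in the fixed field of $h$ in $\kappa(\eta)$, which is regular. So the closure of $x(\eta)$ in $X$ is an absolutely irreducible $\fq$-subvariety of $\varphi^{-1}(c)$. It contains $p$, and by (a) it is a point. Hence $x(\eta)=p$.

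Let $\mathcal R$ be the set of $\fq$-points of $S$ above the origin. Any two points of $\mathcal R$ are joined by a chain of curves above the origin, each isomorphic to $\PP^1$ over $\fq$, such that consecutive curves meet in an $\fq$-point. This follows by induction on the number of blow-ups. Blowing up a point outside $\mathcal R$ changes neither $\mathcal R$ nor the chains. Blowing up a point of $\mathcal R$ replaces it by a projective line over $\fq$, which meets the strict transform of each curve of the chain through that point in an $\fq$-point. By (i) and (ii) we obtain:
\begin{equation}\label{4:chain}
\text{if one point of $\mathcal R$ is $p$-good, then all points of $\mathcal R$ are.}
\end{equation}

\medskip
\emph{Step 4: the two axes.} Let $\Gamma\subset S$ be the strict transform of the axis $u=0$, and let $z\in\mathcal R$ be its point above the origin. Choose $\eta$, $w$ and $h$ as in Step 3. We have $\psi(\eta)=\varphi(\gamma(t))\notin\Delta$, so the pullback of $\varphi$ by $\psi$ to the local ring $\cO_\eta$ is a finite flat $\cO_\eta$-scheme. By flatness, every point of its special fibre is a specialization of an element of $\Omega$. The two fibres have the same number of geometric points, so $x\mapsto x(\eta)$ is a bijection from $\Omega$ onto $\varphi^{-1}(\varphi(\gamma(t)))$.

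In particular there is a unique $x\in\Omega$ with $x(\eta)=\gamma(t)$. Since $h$ fixes $\eta$ and $\gamma(t)$, it fixes $x$. Moreover $x(w)=\gamma(0)=p$. So $z$ is $p$-good.

In the same way the axis $t=0$ gives a $p'$-good point of $\mathcal R$. By \eqref{4:chain} this point is also $p$-good, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{1:gap}}\label{sec4.2}

From now on, implied constants depend only on $d$ and $D$. Given a formula $P$, let $Y$ be the set of $(v_1,v_2,v_3,v_4)\in U^4$ with
\begin{equation}\label{4:Y}
P(v_1)+P(v_2)+P(v_3)+P(v_4)=0
\end{equation}
which lie in none of the three subspaces
$$\{v_1=v_2,\ v_3=v_4\},\qquad\{v_1=v_3,\ v_2=v_4\},\qquad\{v_1=v_4,\ v_2=v_3\}.$$
The set $Y$ has bounded complexity and is stable under $\Fr_q$ and under the symmetric group $\mathfrak S_4$. Over a field on which $P_1$ is injective, a solution of \eqref{4:Y} with two equal entries lies in one of the three subspaces. So by \eqref{1:formula}, the points of $Y$ over $\F_{q^r}$ correspond through $P_1$ to the ordered regular flats of $F$.

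Now let $F$ be as in Theorem \ref{1:gap}, so that $r=1$. Since $q\ge C\delta(F)\ge2C$, we may take $q$ to be large. If some $\Fr_q$-stable member of $\cS(Y)$ has dimension at least $2d$, then Lemma \ref{2:LW} gives $|Y(\fq)|\ge(1-O(q^{-1/2}))q^{2d}$, and we are done. So suppose that all stable members have dimension less than $2d$. We shall show that $Y(\fq)$ is empty.

Put $e=2d$ and
$$X=\{(v_1,v_2)\in U^2:v_1\ne v_2\},\quad \iota(v_1,v_2)=(v_2,v_1),\quad \varphi(v_1,v_2)=P(v_1)+P(v_2).$$
Every fibre of $\varphi$ has at most $\delta(F)\le q/C$ points over $\fq$. We check the hypotheses of Lemma \ref{4:rigid}, for $C$ large enough.

The closure of $\varphi(X)$ has bounded degree, being a projection of the graph of $\varphi$. If $\varphi$ were not dominant, we would get $|X(\fq)|\le O(q^{2d-1})\cdot q/C$. This contradicts $|X(\fq)|=q^{2d}+O(q^{2d-1})$.

A fibre over an $\fq$-point has bounded complexity. If it contained an absolutely irreducible $\fq$-subvariety of positive dimension, then by Lemma \ref{2:LW} it would have at least $q/2$ rational points. So (a) holds.

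For (b), let $Y^*$ be the union of the stable members of $\cS(Y)$, and let $\Delta$ be the closure of the image of $Y^*$ under $P(v_1)+P(v_2)$. Then $\dim\Delta<2d$. Let $E$ be regular, and let $x,x'\in X(E)$ satisfy $\varphi(x)=\varphi(x')$ and $x'\notin\{x,\iota x\}$. Then $(x,x')$ is a point of $Y$ whose closure over $\fq$ is absolutely irreducible. By Lemma \ref{2:LW}(2) it lies in $Y^*$, so $\varphi(x)\in\Delta$.

A point of $Y(\fq)$ would give $p,p'\in X(\fq)$ with $\varphi(p)=\varphi(p')$ and $p'\notin\{p,\iota p\}$, contrary to Lemma \ref{4:rigid}. This completes the proof of Theorem \ref{1:gap}.

\section{Proofs of Theorems \ref{1:main} and \ref{1:quad}}\label{sec5}

In the first three subsections, $F$ is as in Theorem \ref{1:main} and $r$ is even. Put
$$k=q^{r/2},\qquad K=\F_k,\qquad K'=\F_{k^2},\qquad Q=k^d,$$
and let $I,T,J$ be as in Section \ref{sec3}. By the choice of $C$, the integer $k$ is as large as we need. Since $\delta(F)\le\beta(F)\le4$, every pair lies in at most one flat. As $P_1$ is injective and commutes with conjugation, $P_1(v)$ is real if and only if $v$ is. So $F$ restricts to a permutation of $K^d$ with the same formula.

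Let $Y$ be as in Subsection \ref{sec4.2}. Let $\Sigma$ be the set of members of $\cS(Y)$ which are stable under $\Fr_{k^2}$ and have dimension at least $2d$. Both $\Fr_q$ and $\mathfrak S_4$ permute $\Sigma$.

\begin{lem}\label{5:sigma}
The following hold.
\begin{enumerate}
\item[(1)] $|\Sigma|\le2$;
\item[(2)] no member of $\Sigma$ is stable under $\Fr_k$;
\item[(3)] if $4\mid r$, then $F$ has no regular flat in $K'^d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The first two points of an ordered flat determine the last two up to order. Hence $|Y(K')|\le2|K'|^{2d}$. By Lemma \ref{2:LW}(3), all members of $\Sigma$ have dimension exactly $2d$, and there are at most two of them.

(2). Suppose that $Y_0\in\Sigma$ is stable under $\Fr_k$. Even permutations act trivially on an $\mathfrak S_4$-set with at most two elements, so $Y_0$ is also stable under $\Phi=\Fr_k\circ(12)(34)$. Since $\Phi^2=\Fr_{k^2}$, no $\Phi$-stable member of $\cS(Y)$ has dimension above $2d$. By Lemma \ref{2:LW}(3), $\Phi$ has at least $(1-O(k^{-1/2}))Q^2$ fixed points in $Y$. They have the form $(v,\overline v,v',\overline{v'})$ with $v,v'\in K'^d$. Each of them gives a flat counted by $J$, and each such flat arises at most eight times. Now \eqref{3:ineq} yields
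$$\frac58\left(1-O(k^{-1/2})\right)Q^2\le5J\le T\le\frac12Q^2,$$
which is false for large $k$.

(3). If $4\mid r$, then $\Fr_k$ is an even power of $\Fr_q$, so by (1) it acts trivially on $\Sigma$. By (2), $\Sigma$ is empty. Lemma \ref{2:LW}(3) shows that $F$ has $O(|K'|^{2d-1})$ regular flats, and Theorem \ref{1:gap}, applied over $K'$, shows that it has none.
\end{proof}

\subsection{$s=0\Longrightarrow F$ is APN on $K^d$}

A member of $\cS(Y)$ which is stable under $\Fr_k$ is stable under $\Fr_{k^2}$. By Lemma \ref{5:sigma}(2) it has dimension less than $2d$. Hence the restriction of $F$ to $K^d$ has $O(k^{2d-1})$ regular flats, and by Theorem \ref{1:gap}, applied over $K$, it has none. Since $s=0$, every flat is regular. So $F$ is an APN permutation of $K^d$. This proves Part (1) of Theorem \ref{1:main}.

\subsection{$s\le1\Longrightarrow4\nmid r$}

Suppose that $4\mid r$. By Lemma \ref{5:sigma}(3), every flat contains an exceptional point. Flats exist, because $T>0$ by \eqref{3:ineq}. So there is exactly one exceptional point $x_0$. It is real, since the set of exceptional points is stable under conjugation.

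There are $Q-1$ pairs $\{x_0,x\}$ with $x$ real. A flat counted by $T$ contains one of them, and a flat counted by $I$ contains three. Hence
$$T+3I\le Q-1.$$
Together with \eqref{3:ineq} this forces $I=0$. Thus $F$ restricts to an APN permutation of $K^d$, and this restriction has boomerang uniformity $2$ by Lemma \ref{3:mixed}. It commutes with the conjugation of $K$ over $\F_{q^{r/4}}$. Lemma \ref{3:count}, applied to this quadratic extension, shows that it has a flat. This contradiction proves Part (2) of Theorem \ref{1:main}.

\subsection{$s\le D\Longrightarrow2^j\nmid r$}

Let $\mathcal E$ be the set of points $(x,F(x))$ with $x$ exceptional, and put
$$Y'=\{(g,v_1,v_2,v_3)\in\mathcal E\times U^3:\ v_1,v_2,v_3\text{ distinct},\ P(v_1)+P(v_2)+P(v_3)=g\}.$$
This set has bounded complexity. It is stable under $\Fr_q$ and under the exchange $\tau$ of $v_1$ and $v_2$. By Lemma \ref{2:LW}(1) we can choose $j\ge2$, depending only on $d$ and $D$, such that $2^{j-1}\ge|\cS(Y')|$.

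Suppose that $2^j\mid r$. Every cycle of $\Fr_q$ on $\cS(Y')$ has length at most $2^{j-1}$, so $\Fr_k=\Fr_q^{\,r/2}$ acts on $\cS(Y')$ with odd order. A member stable under $\Fr_k\circ\tau$ is stable under its square $\Fr_k^2$, and hence under $\Fr_k$.

Let $N_1$ and $N_\tau$ be the numbers of fixed points of $\Fr_k$ and of $\Fr_k\circ\tau$ in $Y'$. For a point of $Y'(K)$, the entries $g$ and $v_1$ determine $\{v_2,v_3\}$, so $N_1\le2DQ$. Thus all $\Fr_k$-stable members of $\cS(Y')$ have dimension at most $d$. By the previous paragraph and Lemma \ref{2:LW}(3),
\begin{equation}\label{5:N}
N_\tau\le N_1+O(k^{-1/2}Q).
\end{equation}

By Lemma \ref{5:sigma}(3) there are no regular flats, and at most $D^2$ flats contain two or more exceptional points. Every other flat has exactly one exceptional point, which is real if the flat is stable under conjugation. Therefore
$$N_1=6I+O(1),\qquad N_\tau=2T+O(1).$$
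Now \eqref{5:N} gives $T\le3I+O(k^{-1/2}Q)$, whereas \eqref{3:ineq} gives $T\ge3I+Q-1$. For large $k$ this is a contradiction. This proves Part (3) and completes the proof of Theorem \ref{1:main}.

\subsection{$F$ quadratic $\Longrightarrow m$ is odd}

Let $F$, $A$ and $A'$ be as in Theorem \ref{1:quad}, and put $V=\F_2^n$. Since $A'$ fixes $F(0)$, we may replace $F$ by $F+F(0)$ and assume that $F(0)=0$. Let
$$B(x,y)=F(x+y)+F(x)+F(y).$$
This is an alternating bilinear map with $B(Ax,Ay)=A'B(x,y)$.

\medskip
\emph{Step 1: the radicals.} This step is a standard double count. For a nonzero linear form $\lambda$ on $V$, let $R_\lambda$ be the radical of $\lambda\circ B$. The quadratic form $\lambda\circ F$ is balanced, so it does not vanish identically on $R_\lambda$. As $n$ is even, it follows that $\dim R_\lambda\ge2$. For $a\ne0$ let
$$\Lambda_a=\{\lambda:\lambda(B(a,x))=0\ \ \forall\,x\in V\}.$$
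Then $\dim\Lambda_a=\dim\ker B(a,\cdot)\le2$, because $\delta(F)\le4$. Since
$$\sum_{\lambda\ne0}(|R_\lambda|-1)=\sum_{a\ne0}(|\Lambda_a|-1),$$
all the spaces $R_\lambda$ and $\Lambda_a$ have dimension exactly $2$.

\medskip
\emph{Step 2: the fixed spaces.} Let $V_0$ and $V_0'$ be the fixed spaces of $A$ and $A'$. The permutation $F$ maps $V_0$ onto $V_0'$, so $1+A$ and $1+A'$ have the same rank $\rho$, with $1\le\rho\le m$. For $x\notin V_0$ the cell of $\{x,Ax\}$ is $((1+A)x,(1+A')F(x))$, and both of its entries are nonzero. Each such cell arises from at most four points $x$. Hence
$$2^n-2^{n-\rho}\le4(2^\rho-1)^2.$$
This gives $2^{n-\rho}<2^{\rho+2}$, so $\rho=m$. Thus $V_0$ and $V_0'$ have dimension $m$ and are the images of $1+A$ and $1+A'$.

\medskip
\emph{Step 3: the parity of $m$.} Call $\lambda$ invariant if $\lambda\circ A'=\lambda$, or equivalently if $\lambda$ vanishes on $V_0'$. Let $\lambda\ne0$ be invariant and put $g=\lambda\circ F$. Then $g\circ A=g$, and $g$ vanishes on $V_0$. The space $R_\lambda$ is stable under $A$, so it contains a nonzero fixed vector. It is not contained in $V_0$, because $g$ does not vanish identically on it. Hence
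\begin{equation}\label{5:one}
\dim(R_\lambda\cap V_0)=1.
\end{equation}
Consider the bilinear form $\omega(x,y)=\lambda(B(x,y+Ay))$. It is alternating, since
$$\omega(x,x)=\lambda(B(x,Ax))=g(x+Ax)+g(x)+g(Ax)=0.$$
Its radical is $\{y:y+Ay\in R_\lambda\}$, which has dimension $m+1$ by Step 2 and \eqref{5:one}. So $\omega$ has rank $m-1$. The rank of an alternating form is even, and therefore $m$ is odd.

\medskip
\emph{Step 4: the restriction to $V_0$.} Let $a\in V_0$ be nonzero. The space $\Lambda_a$ is stable under $\lambda\mapsto\lambda\circ A'$, so it contains a nonzero invariant form. There are $2^m-1$ nonzero invariant forms, and by \eqref{5:one} each of them lies in $\Lambda_a$ for exactly one nonzero $a\in V_0$. So each of these spaces $\Lambda_a$ contains exactly one of them. In other words, the map $x\mapsto B(a,x)+V_0'$ from $V$ to $V/V_0'$ has rank $m-1$. Now
$$B(a,x+Ax)=(1+A')B(a,x),$$
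and $1+A'$ has kernel $V_0'$. Hence $B(a,\cdot)$ has rank $m-1$ on $V_0$, and its kernel in $V_0$ is $\{0,a\}$. Thus $F:V_0\to V_0'$ is APN.

The last assertion of the theorem follows by taking $A=A'$ to be $x\mapsto x^{2^m}$ and using $\delta(F)\le\beta(F)$. This completes the proof of Theorem \ref{1:quad}.

\end{document}
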